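\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_w}

\begin{document}

\title[Stability of planar chemotaxis waves]{A short proof of the stability of planar traveling waves\\ in a chemotaxis model with chemical diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
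We study a Keller--Segel model of tumor angiogenesis on the cylinder $\R\times\mathbf S^\la$ of perimeter $\la$. Chae and Choi proved that its planar invading waves are nonlinearly stable when both the chemical diffusion and $\la$ are small. We give a short proof of their theorem, based on one Hardy inequality and three energy identities. The proof applies to every $\la>0$, so it also removes the assumption that the cylinder is thin.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{A Keller--Segel system}

During angiogenesis, endothelial cells move toward a growth factor, which they consume. A simple model for the cell density $n$ and the chemical concentration $c$ is
\begin{equation}\label{KS}
n_t-\Delta n=-\dv\Big(n\frac{\na c}{c}\Big),\qquad c_t-\ep\Delta c=-cn,
\end{equation}
where $\ep>0$ is the diffusion rate of the chemical; see \cite{KS,LSN}. We pose it for $(x,y)\in\Omega:=\R\times\mathbf S^\la$, where $\mathbf S^\la$ is a circle of length $\la$. The system has planar waves, depending only on $x-st$ with $s>0$, in which the cells invade an empty region at $x=+\infty$. Our subject is the stability of these waves under perturbations that also depend on $y$.

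\subsection{A parabolic system of conservation laws}

The Cole--Hopf variable $p=-\na\ln c$ turns \eqref{KS} into
\begin{equation}\label{np}
n_t-\Delta n=\dv(np),\qquad p_t-\ep\Delta p=-2\ep(p\cdot\na)p+\na n.
\end{equation}
Since $p$ is a gradient, $2(p\cdot\na)p=\na|p|^2$. We denote the wave by $(N,P)$, with $P=(\PP,0)$.

In one dimension, stability was proved by Jin, Li and Wang \cite{JLW} for $\ep=0$ and by Li, Li and Wang \cite{LLW} for small $\ep>0$. They estimate antiderivatives of the perturbation, as in \cite{Go,KM}, with the weight $w=1/N$. Chae, Choi, Kang and Lee \cite{CCKL} wrote a two-dimensional perturbation as $(\dv\vp,\na\psi)$ and obtained nonlinear stability on thin cylinders for $\ep=0$. Chae and Choi \cite[Theorem 2.9]{CC} extended this to small $\ep>0$. Their proof, the only one known to us, combines eleven energy estimates: two of order zero, and three of each of the orders one, two and three. It requires $s\la$ to be small, and they single out the removal of this condition as a difficult problem.

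We prove their theorem for all $s,\la>0$ (Theorem \ref{main}). Three observations shorten the argument.
\begin{enumerate}
\item The perturbation determines only the divergence of $\vp$, so there is freedom in choosing the equation for $\vp$. We choose one whose linear operator on $\vp$ is diagonal and symmetric in $L^2(w)$. A Hardy inequality shows that it is coercive for every $\la$.
\item The same Hardy inequality bounds $\ep\int\PP'\psi^2$, the main obstacle in \cite{CC}, by $C\ep\int w|\na\psi|^2$. This replaces the second zero-th order estimate \cite[Lemma 3.3]{CC}.
\item A single linear estimate treats the derivatives of all orders. It gives the weighted dissipation of $\na\psi$ directly, without cutting the cylinder in two.
\end{enumerate}

Several ingredients come from earlier work. The function spaces and the zero-th order multipliers are those of \cite{JLW,LLW,CCKL,CC}. The two sources of damping for $\na\psi$, namely a cross term as in \cite{MN} and transport against the weight, both appear in \cite{CCKL,CC}. The quantity $J$ in Lemma \ref{first} is an analogue of Hoff's effective viscous flux \cite{Ho}. Our equation for $\vp$ is modeled on the weighted Hodge Laplacian, and \eqref{boch} is the weighted Bochner formula; see \cite{BGL}. Carrillo, Li and Wang \cite{CLW} used Hardy's inequality to prove the stability of boundary spikes for the singular Keller--Segel system. Chang, Xu and Xu \cite{CXX} recently treated spikes of arbitrary mass for a related model on a half-cylinder. They use Hardy's inequality for the transversal mean and a weighted elliptic inverse for the other modes.

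Section \ref{sec2} states the theorem and reduces it to an a priori estimate, which is proved in Section \ref{sec3}. No estimate from the papers above is used.

\section{Main theorem and background}\label{sec2}

\subsection{Traveling waves and their properties}

Put $z=x-st$. The profile of a wave solves
\begin{equation}\label{NP}
-sN'-N''=(\PP N)',\qquad -s\PP'-\ep\PP''=(N-\ep\PP^2)',
\end{equation}
with
\begin{equation}\label{bc}
(N,\PP)(-\infty)=((1+\ep)s^2,-s),\qquad (N,\PP)(+\infty)=(0,0),\qquad (N',\PP')(\pm\infty)=(0,0).
\end{equation}
The waves in question are given by the following known result, in the form recorded in \cite[Theorem 2.2]{CC}.

\begin{theorem}[\cite{Wa,LLW}]\label{wave}
For $s>0$ and small $\ep>0$, problem \eqref{NP}--\eqref{bc} has a solution, unique up to translation, with
\[
0<N<(1+\ep)s^2,\qquad N'<0,\qquad -s<\PP<0,\qquad \PP'>0.
\]
\end{theorem}

From now on $0<\ep\le1/4$. The letters $C$ and $\nu$ stand for positive constants that depend only on $s$ and $\la$ and may change from line to line. Set
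\[
w=1/N,\qquad a=s+\PP,\qquad \kappa=s^2/4.
\]
Then $0<a<s$, $a'=\PP'>0$ and $w\ge1/(2s^2)$. Integrating \eqref{NP} from $+\infty$ gives
\begin{equation}\label{ode}
N'=-aN\quad(\text{that is, }w'=aw),\qquad \ep\PP'+s\PP-\ep\PP^2=-N.
\end{equation}

\begin{lemma}\label{profile}
Each derivative of $N$ and $\PP$ is bounded by a constant depending only on $s$ and on its order. Moreover,
\begin{equation}\label{damp}
a'\le2s^2,\qquad N+\frac{sa}2\ge\kappa.
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge1$, the function $h=\PP^{(k)}$ is a polynomial in $N$ and $\PP$ by \eqref{ode}, so it is bounded for each fixed $\ep$. It solves
\[
\ep h'+(s-2\ep\PP)h=r_k:=(aN)^{(k-1)}+\ep\sum_{j=1}^{k-1}\binom kj\PP^{(j)}\PP^{(k-j)}.
\]
As $s-2\ep\PP\ge s$, variation of constants from $-\infty$ gives $\sup|h|\le\sup|r_k|/s$. Together with $N^{(k)}=-(aN)^{(k-1)}$, this proves the first claim by induction. The case $k=1$ gives $a'\le\sup N\le2s^2$. Finally, $N+sa=s^2+\ep\PP^2-\ep\PP'\ge s^2/2$.
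\end{proof}

Integrals without limits are over $\Omega$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. We write
\[
\ip fg=\int w\,f\cdot g,\qquad \|f\|_w^2=\ip ff,\qquad \|f\|_{k,w}^2=\sum_{|\alpha|\le k}\|\pa^\alpha f\|_w^2,
\]
and $L^2_w$, $H^k_w$ are the corresponding spaces. By \eqref{ode} and Lemma \ref{profile}, $\|f\|_{k,w}$ is equivalent to $\|\sqrt w f\|_{H^k}$, uniformly in $\ep$. Since $H^2(\Omega)$ is an algebra contained in $L^\infty$ and $w$ is bounded below,
\begin{equation}\label{alg}
\|f\|_{L^\infty}\le C\|f\|_{2,w},\qquad \|fg\|_{2,w}\le C\|f\|_{2,w}\|g\|_{2,w}.
\end{equation}

\begin{lemma}[Hardy inequality]\label{hardy}
If $f\in H^1(\Omega)$ and $f_z\in L^2_w$, then
\begin{equation}\label{H}
\int wa'f^2\le\|f_z\|_w^2.
\end{equation}
In addition, $\|f\|_w\le C(\|f\|+\|f_z\|_w)$.
\end{lemma}

\begin{proof}
By Fubini's theorem it suffices to consider $f\in H^1(\R)$. If $f$ has compact support, then $w'=aw$, \eqref{damp} and integration by parts give
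\begin{gather*}
0\le\int_\R w(f'+af)^2=\int_\R w(f')^2-\int_\R wa'f^2,\\
\kappa\int_\R wf^2\le\int_\R\Big(1+\frac s2w'\Big)f^2=\int_\R f^2-s\int_\R wff'.
\end{gather*}
The first line is \eqref{H}, and the second implies the other claim by Young's inequality. For general $f$, apply these results to the compactly supported function $(|f|-\delta)_+$ and let $\delta\downarrow0$.
\end{proof}

\subsection{Main theorem}

We look for solutions of the form
\begin{equation}\label{form}
n(x,y,t)=N(z)+\dv\vp(z,y,t),\qquad p(x,y,t)=P(z)+\na\psi(z,y,t),
\end{equation}
where $\vp=(\vp^1,\vp^2)$. The size of the perturbation and its dissipation are
\[
M(t)=\|\vp\|_{3,w}^2+\|\psi\|_{H^3}^2+\|\na\psi\|_{2,w}^2,\qquad
D(t)=\|\na\vp\|_{3,w}^2+\|\na\psi\|_{2,w}^2+\ep\|\na^4\psi\|_w^2.
\]
By Lemma \ref{hardy}, $M$ is equivalent to $\|(\vp,\psi)\|_{3,w}^2$.

\begin{theorem}\label{main}
Let $s>0$ and $\la>0$ be arbitrary. There are constants $\ep_0>0$, $K_0>0$ and $C_0\ge1$, depending only on $s$ and $\la$, with the following property. Let $0<\ep<\ep_0$, let $(N,\PP)$ be a wave from Theorem \ref{wave}, and let $n_0=N+\dv\vp_0$ and $p_0=P+\na\psi_0$, where
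\[
M_0:=\|\vp_0\|_{3,w}^2+\|\psi_0\|_{H^3}^2+\|\na\psi_0\|_{2,w}^2\le K_0.
\]
Then \eqref{np} has a global solution $(n,p)$ of the form \eqref{form} with $(\vp,\psi)|_{t=0}=(\vp_0,\psi_0)$ and
\begin{equation}\label{est}
\sup_{t\ge0}M(t)+\int_0^\infty D(t)\,dt\le C_0M_0.
\end{equation}
The pair $(n,p)$ is the only solution with data $(n_0,p_0)$ that has the form \eqref{form} with $M$ locally bounded in time.
\end{theorem}

For small $s\la$ this is \cite[Theorem 2.9]{CC}.

\subsection{The perturbation equation}

Write $u=\dv\vp$. The pair \eqref{form} solves \eqref{np} provided that
\begin{align}
u_t&=\Delta u+(au)_z+\dv\big((N+u)\na\psi\big),\label{ueq}\\
\psi_t&=\ep\Delta\psi+s\psi_z+u-\ep\big(2\PP\psi_z+|\na\psi|^2\big).\label{psieq}
\end{align}
We need an equation for $\vp$ whose divergence is \eqref{ueq}. Let a bar denote the mean in $y$, let $e_2=(0,1)$, and put
\[
\LL=\Delta+a\pa_z,\qquad \eta=\vp^2-\overline{\vp^2}.
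\]
The operator $\LL$ acts componentwise on vectors. We choose
\begin{equation}\label{phieq}
\vp_t=\LL\vp+a'\eta\,e_2+(N+\dv\vp)\na\psi.
\end{equation}
This does imply \eqref{ueq}, because
\[
\dv(\LL\vp+a'\eta\,e_2)=\Delta u+au_z+a'\vp^1_z+a'\vp^2_y=\Delta u+(au)_z.
\]
The advantage of $\LL$ is that, by $w'=aw$,
\begin{equation}\label{sym}
\ip{\LL f}g=-\ip{\na f}{\na g}.
\end{equation}
We also record Poincar\'e's inequality on the circle, which gives
\begin{equation}\label{poin}
\|f-\bar f\|_w\le\frac\la{2\pi}\|f_y\|_w.
\end{equation}

We solve \eqref{psieq}--\eqref{phieq}, with $u=\dv\vp$, in the space
\[
X_T=C([0,T];H^3_w)\cap L^2(0,T;H^4_w)\cap H^1(0,T;H^2_w).
\]
This regularity justifies the energy identities below for almost every $t$.

\begin{proposition}\label{local}
Fix $\ep$ and the wave. For every $K>0$ there is $T>0$ such that \eqref{psieq}--\eqref{phieq} has a solution in $X_T$ whenever $M_0\le K$.
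\end{proposition}

\begin{proof}
The unknown $V=\sqrt w\,(\vp,\psi)$ must solve $V_t-\Lambda\Delta V=F(V)$, where $\Lambda=\operatorname{diag}(1,1,\ep)$. By Lemma \ref{profile} and \eqref{alg}, $F$ is the sum of a bounded linear map and a bounded quadratic map from $H^3$ to $H^2$. For $T\le1$, the Fourier transform shows that the heat equation $V_t-\Lambda\Delta V=G$ has a unique solution in the unweighted version of $X_T$, of norm at most $C_\ep(\|V(0)\|_{H^3}+\|G\|_{L^2(0,T;H^2)})$. As a map from a ball of $C([0,T];H^3)$ into $L^2(0,T;H^2)$, $F$ is bounded and Lipschitz with constants $O(\sqrt T)$. The contraction principle therefore applies for small $T$.
\end{proof}

\begin{proposition}\label{uniform}
There are $\ep_0,\delta_0>0$ and $C_0\ge1$, depending only on $s$ and $\la$, such that for $\ep<\ep_0$ every solution $(\vp,\psi)\in X_T$ of \eqref{psieq}--\eqref{phieq} with $M\le\delta_0$ on $[0,T]$ satisfies
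\[
\sup_{[0,T]}M+\int_0^TD\,dt\le C_0M(0).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} from Propositions \ref{local} and \ref{uniform}]
Take $K_0=\delta_0/(2C_0)$. As long as $M\le\delta_0$, Proposition \ref{uniform} gives $M\le\delta_0/2$. Since $M$ is continuous, it never reaches $\delta_0$. Thus Proposition \ref{local} extends the solution indefinitely by time steps of a fixed length, and \eqref{est} follows.

For uniqueness, let $(n_1,p_1)$ and $(n_2,p_2)$ be two solutions as in the theorem. Both are bounded on bounded time intervals. In the original frame, $U=n_1-n_2$ and $W=p_1-p_2$ belong to $L^\infty_{\rm loc}([0,\infty);H^2)$ and satisfy
\[
U_t-\Delta U=\dv(n_1W+Up_2),\qquad W_t-\ep\Delta W=\na\big(U-\ep(p_1+p_2)\cdot W\big).
\]
Test with $U$ and $W$, integrate by parts, and absorb the gradients into the diffusion terms. On a bounded time interval this bounds $\ddt(\|U\|^2+\|W\|^2)$ by a multiple of $\|U\|^2+\|W\|^2$. Hence $U$ and $W$ vanish.
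\end{proof}

\section{Uniform-in-time estimate: proof of Proposition \ref{uniform}}\label{sec3}

Let $(\vp,\psi)\in X_T$ be a solution with $M\le1$. We sort the dissipation by order:
\[
D_0=\|\na\vp\|_w^2,\qquad
D_k=\|\na^{k+1}\vp\|_w^2+\|\na^k\psi\|_w^2+\ep\|\na^{k+1}\psi\|_w^2\quad(k=1,2,3).
\]
The sum $D_0+\dots+D_3$ is equivalent to $D$.

\subsection{Zero-th order estimate}

\begin{lemma}\label{zero}
The energy $E_0=\|\vp\|_w^2+\|\psi\|^2$ satisfies $E_0'+\nu D_0\le C(\ep+\sqrt M)D$.
\end{lemma}

\begin{proof}
Test \eqref{phieq} with $w\vp$ and \eqref{psieq} with $\psi$. The coupling terms $\int\vp\cdot\na\psi$ and $\int\psi\,\dv\vp$ cancel, and \eqref{sym} gives
\begin{equation}\label{id0}
\frac12E_0'+\|\na\vp\|_w^2+\ep\|\na\psi\|^2
=\int wa'\eta^2+\ep\int a'\psi^2+\int w(\dv\vp)\,\vp\cdot\na\psi-\ep\int\psi|\na\psi|^2.
\end{equation}
We estimate the first term on the right in two ways, by \eqref{H} and by \eqref{damp} and \eqref{poin}:
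\[
\int wa'\eta^2\le\|\eta_z\|_w^2\le\|\vp_z\|_w^2,\qquad
\int wa'\eta^2\le B\|\vp_y\|_w^2,\quad B:=\frac{s^2\la^2}{2\pi^2}.
\]
Divide the second inequality by $B$ and add it to the first. The result is
\[
\int wa'\eta^2\le\frac B{1+B}\|\na\vp\|_w^2,
\]
and the factor on the right is less than $1$ for every $\la$. For the second term, $1\le2s^2w$ and \eqref{H} give
\[
\ep\int a'\psi^2\le2s^2\ep\|\psi_z\|_w^2\le C\ep D.
\]
The two cubic terms are at most $C\|(\vp,\psi)\|_{L^\infty}D\le C\sqrt M\,D$.
\end{proof}

\subsection{First order estimate}

We prove this estimate for a linear system with forcing, so that it also applies to the derivatives of $(\vp,\psi)$. It uses two formulas, valid for a vector field $\Phi$ and functions $\Psi,h$ in $H^2_w$:
\begin{align}
\ip{\na(\dv\Phi)}{\na\Psi}&=\ip{\LL\Phi-a\na\Phi^1}{\na\Psi},\label{curl}\\
\|\na^2h\|_w^2&=\|\LL h\|_w^2+\int wa'h_z^2.\label{boch}
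\end{align}
By density it suffices to check them on $C_c^\infty(\Omega)$. For \eqref{curl}, use \eqref{sym} to write $\ip{\LL\Phi}{\na\Psi}=-\sum_{i,j}\int w\,\pa_i\Phi^j\,\pa_i\pa_j\Psi$, and integrate by parts in $\pa_j$. For \eqref{boch}, insert $\na\LL h=\LL\na h+(a'h_z,0)$ into $\|\LL h\|_w^2=-\ip{\na\LL h}{\na h}$ and use \eqref{sym} again.

\begin{lemma}\label{first}
Let $(\Phi,\Psi)\in L^2(0,T;H^2_w)\cap H^1(0,T;L^2_w)$ solve
\begin{equation}\label{lin}
\Phi_t=\LL\Phi+N\na\Psi+f,\qquad \Psi_t=\ep\LL\Psi+s\Psi_z+\dv\Phi+\ep g.
\end{equation}
With $A=2/\kappa$, the functional
\[
\EE(\Phi,\Psi)=A\Big(\|\na\Phi\|_w^2+2\int\Psi\,\dv\Phi\Big)+\|\na\Psi\|_w^2
\]
satisfies
\[
\ddt\EE+\nu\big(\|\na^2\Phi\|_w^2+\|\na\Psi\|_w^2+\ep\|\na^2\Psi\|_w^2\big)
\le C\big(\|\na\Phi\|_w^2+\|f\|_w^2+\ep\|g\|_w^2\big).
\]
\end{lemma}

\begin{proof}
Put $J=\LL\Phi+N\na\Psi$, so that $\Phi_t=J+f$. By \eqref{sym} and $wN=1$, we have $\ip{\Phi_t}J=-\frac12\ddt\|\na\Phi\|_w^2-\int\Psi\,\dv\Phi_t$. Testing the first equation with $wJ$ therefore gives
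\begin{equation}\label{id1}
\frac12\ddt\Big(\|\na\Phi\|_w^2+2\int\Psi\,\dv\Phi\Big)+\|J\|_w^2=-\ip fJ+\int\Psi_t\,\dv\Phi.
\end{equation}
Next test the second equation with $-w\LL\Psi$. By \eqref{sym} and \eqref{curl}, the terms $s\Psi_z$ and $\dv\Phi$ contribute
\[
s\ip{\na\Psi_z}{\na\Psi}=-\frac s2\int wa|\na\Psi|^2,\qquad
\ip{\na(\dv\Phi)}{\na\Psi}=\ip{J-N\na\Psi-a\na\Phi^1}{\na\Psi}.
\]
Hence
\begin{equation}\label{id2}
\frac12\ddt\|\na\Psi\|_w^2+\int w\Big(N+\frac{sa}2\Big)|\na\Psi|^2+\ep\|\LL\Psi\|_w^2
=\ip{J-a\na\Phi^1}{\na\Psi}-\ep\ip g{\LL\Psi}.
\end{equation}
The damping coefficient $N+sa/2$ is at least $\kappa$ on the whole cylinder, by \eqref{damp}. Young's inequality turns \eqref{id1} and \eqref{id2} into
\begin{align*}
\ddt\Big(\|\na\Phi\|_w^2+2\int\Psi\,\dv\Phi\Big)+\frac32\|J\|_w^2&\le2\|f\|_w^2+C\|\na\Phi\|_w\|\Psi_t\|_w,\\
\ddt\|\na\Psi\|_w^2+\kappa\|\na\Psi\|_w^2+\ep\|\LL\Psi\|_w^2&\le A\|J\|_w^2+C\|\na\Phi\|_w^2+\ep\|g\|_w^2.
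\end{align*}
Add $A$ times the first line to the second. By \eqref{lin},
\[
\|\Psi_t\|_w\le\ep\|\LL\Psi\|_w+s\|\na\Psi\|_w+\sqrt2\|\na\Phi\|_w+\ep\|g\|_w,
\]
so one more use of Young's inequality yields
\[
\ddt\EE+\frac12\big(A\|J\|_w^2+\kappa\|\na\Psi\|_w^2+\ep\|\LL\Psi\|_w^2\big)
\le C\big(\|\na\Phi\|_w^2+\|f\|_w^2+\ep\|g\|_w^2\big).
\]
Finally, \eqref{boch} gives $\|\na^2\Phi\|_w^2\le C(\|J\|_w^2+\|\na\Psi\|_w^2+\|\na\Phi\|_w^2)$ and $\|\na^2\Psi\|_w^2\le\|\LL\Psi\|_w^2+C\|\na\Psi\|_w^2$.
\end{proof}

\subsection{Higher order estimate and conclusion}

For $k=1,2,3$ define
\[
E_k=\sum_{|\alpha|=k-1}\EE(\pa^\alpha\vp,\pa^\alpha\psi).
\]
If $|\alpha|=k-1$, then $(\Phi,\Psi)=\pa^\alpha(\vp,\psi)$ solves \eqref{lin} with
\begin{align*}
f&=[\pa^\alpha,a]\vp_z+[\pa^\alpha,N]\na\psi+\pa^\alpha(a'\eta)\,e_2+\pa^\alpha\big((\dv\vp)\na\psi\big),\\
g&=-a\,\pa^\alpha\psi_z-\pa^\alpha\big(2\PP\psi_z+|\na\psi|^2\big),
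\end{align*}
where $[\pa^\alpha,b]h=\pa^\alpha(bh)-b\,\pa^\alpha h$. All coefficients are bounded by Lemma \ref{profile}. The linear terms of $f$ contain only derivatives of $\vp$, $\eta$ and $\psi$ of orders $1$ to $k-1$, and $\eta$ itself, which is controlled by \eqref{poin}. The linear terms of $g$ contain derivatives of $\psi$ of orders $1$ to $k$. By \eqref{alg}, the squared $L^2_w$ norms of the quadratic terms are at most $CMD$. Thus
\[
\|\na\Phi\|_w^2+\|f\|_w^2\le C\sum_{j<k}D_j+CMD,\qquad \|g\|_w^2\le CD.
\]
Lemma \ref{zero} and Lemma \ref{first} now give
\begin{equation}\label{tri}
E_k'+\nu D_k\le C\sum_{j<k}D_j+C(\ep+\sqrt M)D,\qquad k=0,1,2,3.
\end{equation}

The energies have the same triangular structure. Let $Q_0=E_0$ and $Q_k=\|\na^k\vp\|_w^2+\|\na^k\psi\|_w^2$ for $k=1,2,3$, so that $Q_0+\dots+Q_3$ is equivalent to $M$. Since $2|\int\Psi\,\dv\Phi|\le\frac12\|\na\Phi\|_w^2+C\|\Psi\|^2$,
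\begin{equation}\label{coer}
\nu Q_k-CQ_{k-1}\le E_k\le C(Q_k+Q_{k-1}),\qquad k=1,2,3.
\end{equation}
Set $E=\sum_{k=0}^3\theta^kE_k$ with $0<\theta<1$. When \eqref{tri} and \eqref{coer} are summed with the weights $\theta^k$, each lower order term gains a factor $\theta$; for instance, $\sum_k\theta^k\sum_{j<k}D_j\le3\theta\sum_j\theta^jD_j$. We may therefore fix $\theta$, depending only on $s$ and $\la$, so that
\[
\nu M\le E\le CM,\qquad E'+\nu D\le C(\ep+\sqrt M)D.
\]
Choose $\ep_0\le1/4$ and $\delta_0\le1$ with $C(\ep_0+\sqrt{\delta_0})\le\nu/2$. Then $E'+\frac\nu2D\le0$, and integration in time proves Proposition \ref{uniform}. The proof of Theorem \ref{main} is complete.\qed

\subsection{The antiderivative of Chae and Choi}

The solution $(n,p)$ does not determine $\vp$, and \cite{CC} works with a different antiderivative $\vp_*$. Theorem \ref{main} does not depend on this choice. For comparison, we check that \eqref{est} also holds for $\vp_*$, for every $\la$.

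Let $\mathcal H=\pa_t-s\pa_z-\Delta$ and $R=N\na\psi+Pu+u\na\psi$. By \eqref{alg} and \eqref{est}, $\int_0^\infty\|R\|_{2,w}^2\,dt\le CM_0$. As in Proposition \ref{local}, the linear problem
\[
\mathcal H\vp_*=R,\qquad \vp_*(0)=\vp_0
\]
has a solution in $X_T$ for every $T$. Both $\dv\vp_*$ and $u$ solve $\mathcal Hh=\dv R$ with the same data, so they are equal. Thus $(\vp_*,\psi)$ solves the perturbation system of \cite{CC}. From $hh_z+\frac s2h^2\ge-\frac1{2s}h_z^2$ and $a<s$ we obtain
\begin{equation}\label{heat}
2\ip{\mathcal Hh}h=\ddt\|h\|_w^2+2\|\na h\|_w^2+2\int wa\Big(hh_z+\frac s2h^2\Big)\ge\ddt\|h\|_w^2+\|\na h\|_w^2.
\end{equation}
We claim that
\begin{equation}\label{star}
\sup_{t\ge0}\|h\|_w^2+\int_0^\infty\|\na h\|_w^2\,dt\le CM_0
\end{equation}
for $h=\pa^\alpha\vp_*$ with $|\alpha|\le3$. For $\alpha=0$, split $\vp_*$ into three parts.
\begin{itemize}
\item For $h=\vp_*-\overline{\vp_*}$, \eqref{poin} gives $\ip{\mathcal Hh}h\le C\|R\|_w\|\na h\|_w$, so \eqref{heat} implies \eqref{star}.
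\item The means $\overline{\vp_*^1}$ and $\overline{\vp^1}$ lie in $L^2$ and have the same derivative $\bar u$. They are therefore equal, and \eqref{est} applies.
\item For $h=\overline{\vp_*^2}$ we have $\mathcal Hh=\overline{u\psi_y}$. Its norm in $L^1(0,\infty;L^2_w)$ is at most $C\int_0^\infty D\,dt\le CM_0\le C\sqrt{M_0}$, so \eqref{heat} again implies \eqref{star}.
\end{itemize}
For $1\le|\alpha|\le3$, one integration by parts gives $\ip{\pa^\alpha R}h\le C\|R\|_{2,w}(\|\na h\|_w+\|h\|_w)$. The estimate of the preceding order bounds $\int_0^\infty\|h\|_w^2\,dt$, so \eqref{star} follows from \eqref{heat} by induction. Hence the estimate of \cite[Proposition 2.11]{CC} also holds without any restriction on $s\la$.

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{CLW} J. A. Carrillo, J. Li and Z.-A. Wang, Boundary spike-layer solutions of the singular Keller--Segel system: existence and stability, \emph{Proc. London Math. Soc.} 122 (2021), 42--68; arXiv:1908.07485.

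\bibitem{CC} M. Chae and K. Choi, Nonlinear stability of planar traveling waves in a chemotaxis model of tumor angiogenesis with chemical diffusion, \emph{J. Differential Equations} 268 (2020), 3449--3496. Statement numbers refer to arXiv:1903.04372.

\bibitem{CCKL} M. Chae, K. Choi, K. Kang and J. Lee, Stability of planar traveling waves in a Keller--Segel equation on an infinite strip domain, \emph{J. Differential Equations} 265 (2018), 237--279; arXiv:1609.00821.

\bibitem{CXX} L. Chang, S. Xu and Y. Xu, Nonlinear stability of spiky patterns for a three-dimensional chemotaxis--consumption model with signal-dependent motilities, arXiv:2611.22803 (2026).

\bibitem{Go} J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, \emph{Arch. Rational Mech. Anal.} 95 (1986), 325--344.

\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

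\bibitem{JLW} H.-Y. Jin, J. Li and Z.-A. Wang, Asymptotic stability of traveling waves of a chemotaxis model with singular sensitivity, \emph{J. Differential Equations} 255 (2013), 193--219.

\bibitem{KM} S. Kawashima and A. Matsumura, Asymptotic stability of traveling wave solutions of systems for one-dimensional gas motion, \emph{Comm. Math. Phys.} 101 (1985), 97--127.

\bibitem{KS} E. F. Keller and L. A. Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, \emph{J. Theoret. Biol.} 30 (1971), 235--248.

\bibitem{LSN} H. A. Levine, B. D. Sleeman and M. Nilsen-Hamilton, A mathematical model for the roles of pericytes and macrophages in the initiation of angiogenesis. I, \emph{Math. Biosci.} 168 (2000), 77--115.

\bibitem{LLW} J. Li, T. Li and Z.-A. Wang, Stability of traveling waves of the Keller--Segel system with logarithmic sensitivity, \emph{Math. Models Methods Appl. Sci.} 24 (2014), 2819--2849.

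\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, \emph{J. Math. Kyoto Univ.} 20 (1980), 67--104.

\bibitem{Wa} Z.-A. Wang, Wavefront of an angiogenesis model, \emph{Discrete Contin. Dyn. Syst. Ser. B} 17 (2012), 2849--2860.

\end{thebibliography}

\end{document}
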